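\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\begin{document}

\title{{\bf Level sets and factorization for\\ Marcinkiewicz and Lorentz spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
\noindent {\footnotesize Kolwicz, Le\'snik and Maligranda proved that, under conditions on indices, a symmetric space factorizes through a Marcinkiewicz space and a Lorentz space factorizes through a symmetric space. We give a short elementary proof of both statements. The two factors of a function are a supremum and a sum of multiples of the characteristic functions of its level sets. The coefficients are explicit in the first case, and solve finite-dimensional maximum problems in the second. No interpolation, duality or description of multipliers is needed. Several of the original assumptions, including the Fatou property, are not used.}
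\end{abstract}

\begin{center}
\textbf{1. Introduction and preliminaries}
\end{center}

Lozanovski{\u\i} [Lo69] showed that every integrable function is the product of an element of a given Banach ideal space $E$ and an element of its K\"othe dual (see also [JR76], [Gi81]). If $L^1$ is replaced by another space $F$, the role of the dual is played by the space of {\it multipliers}
$$
M(E,F)=\{y: uy\in F \text{ for all } u\in E\},\qquad \|y\|_{M(E,F)}=\sup_{\|u\|_E\le 1}\|uy\|_F .
$$
One says that $F$ {\it factorizes through} $E$ if
\begin{equation}\label{fact}
F=E\odot M(E,F).
\end{equation}
Here $E\odot G=\{xy: x\in E,\ y\in G\}$ has the quasi-norm $\|z\|_{E\odot G}=\inf_{z=xy}\|x\|_E\|y\|_G$, and equality of spaces includes equivalence of quasi-norms. For factorization under convexity and concavity assumptions see Reisner [Re81] and Schep [Sc10]. This note concerns a theorem of Kolwicz, Le\'snik and Maligranda [KLM14] in which the assumptions are on indices.

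Let $I=(0,1)$ or $I=(0,\infty)$, with Lebesgue measure $m$. For a measurable function $x$ on $I$, possibly with infinite values, put $d_x(\lambda)=m(\{|x|>\lambda\})$ and $x^*(t)=\inf\{\lambda>0: d_x(\lambda)\le t\}$ for all $t>0$. Then
\begin{equation}\label{rearr}
x^*(t)>\lambda \iff d_x(\lambda)>t, \qquad (xy)^*(t)\le x^*(t/2)\,y^*(t/2).
\end{equation}
A {\it symmetric space} is a nonzero Banach space $E$ of measurable functions on $I$ such that $x^*\le y^*$ and $y\in E$ imply $x\in E$ and $\|x\|_E\le\|y\|_E$. It contains $\chi_A$ whenever $m(A)<\infty$. By completeness, a series of non-negative elements of $E$ with summable norms converges in $E$ and almost everywhere to the same sum. The {\it dilations} $D_sx(t)=x(t/s)\chi_I(t/s)$ are bounded on $E$, and the {\it Boyd indices}
$$
\alpha_E=\lim_{s\to0^+}\frac{\ln\|D_s\|_{E\to E}}{\ln s},\qquad
\beta_E=\lim_{s\to\infty}\frac{\ln\|D_s\|_{E\to E}}{\ln s}
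$$
satisfy $0\le\alpha_E\le\beta_E\le1$.

Throughout, $\phi$ is a positive, non-decreasing, concave function on $I$. We put $\phi(0)=0$, and $\phi(1)=\phi(1^-)$ if $I=(0,1)$. The {\it indices} $0\le p_\phi\le q_\phi\le 1$ are given by
$$
p_\phi=\lim_{s\to0^+}\frac{\ln m_\phi(s)}{\ln s},\quad
q_\phi=\lim_{s\to\infty}\frac{\ln m_\phi(s)}{\ln s},\quad\text{where}\quad
m_\phi(s)=\sup_{t,\,st\in I}\frac{\phi(st)}{\phi(t)} .
$$
Since $\phi(r)\le m_\phi(s)\phi(r/s)$, we have
\begin{equation}\label{mphi}
\phi(r)\le m_\phi(s)\,\phi(t)\quad\text{whenever } r\le st .
\end{equation}
With $x^{**}(t)=\frac1t\int_0^t x^*(s)\,ds$, the {\it Marcinkiewicz spaces} $M_\phi$, $M_\phi^*$ and the {\it Lorentz spaces} $\Lambda_\phi$, $\Lambda_{\phi,1}$ are defined by
\begin{align*}
\|x\|_{M_\phi}&=\sup_{t\in I}\phi(t)x^{**}(t), &
\|x\|_{M_\phi^*}&=\sup_{t\in I}\phi(t)x^{*}(t),\\
\|x\|_{\Lambda_\phi}&=\int_I x^*(t)\,d\phi(t), &
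\|x\|_{\Lambda_{\phi,1}}&=\int_I x^*(t)\frac{\phi(t)}{t}\,dt .
\end{align*}
The spaces $M_\phi$ and $\Lambda_\phi$ are symmetric spaces, while $M_\phi^*$ is in general only quasi-normed. These textbook facts (see [KPS82, Chapter II], [BS88]) are all that we take from the literature.

The result to be reproved is [KLM14, Theorem 11].

\vspace{3mm}
{\bf Theorem A.} {\it Let $\phi$ be increasing and concave on $I$, with $0<p_\phi\le q_\phi<1$.
\begin{itemize}
\item[$(a)$] If $F$ is a symmetric space with $\alpha_F>q_\phi$ and $M(M_\phi^*,F)\ne\{0\}$, then
$F=M_\phi^*\odot M(M_\phi^*,F)=M_\phi\odot M(M_\phi,F)$.
\item[$(b)$] If $E$ is a symmetric space with the Fatou property, $0<\alpha_E\le\beta_E<p_\phi$ and $M(E,\Lambda_\phi)\ne\{0\}$, then
$\Lambda_{\phi,1}=E\odot M(E,\Lambda_\phi)$.
\end{itemize}}

The proof in [KLM14] computes first the space of multipliers and then the product. The multipliers are identified in Lemma 6 of that paper. The product is rewritten as a concavified Calder\'on space (Theorem 1 there), and the Calder\'on construction is shown to commute with symmetrization (Lemma 4 there). The argument also relies on Ryff's theorem, weighted Hardy inequalities in symmetric spaces, and a theorem of Krugljak and Maligranda [KM03]. Part (b) requires, in addition, K\"othe duality and Lozanovski{\u\i}'s theorem.

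The closest later work also begins by computing multipliers. In [KLM19] the same authors extend the commutation results to multipliers and to quasi-Banach spaces, and use them to transfer factorizations to symmetrizations. Kiwerski and Tomaszewski [KT24] show that dyadic discretization commutes with multipliers for spaces with separated Boyd indices, and apply discretization to the factorization of Ces\`aro and Tandori spaces.

Here neither space is computed. We factorize one function at a time, by the single formula (\ref{xy}) below. The devices used with this formula are classical. Decomposition into dyadic level sets is standard for Lorentz spaces, and estimation by a series of dilations goes back to Boyd [Bo69]. Lemma 2 is a discrete case of Lozanovski{\u\i}'s theorem with a worse constant. We prove it in full by the known entropy maximization argument (cf.\ Gillespie [Gi81] and Odell and Schlumprecht [OS94]).

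Section 2 introduces the two factors. Sections 3 and 4 prove Theorems 1 and 2, which contain parts (a) and (b) of Theorem A and assume only $\alpha_F>q_\phi$ and $\beta_E<p_\phi$, respectively.

\begin{center}
\textbf{2. On the level sets of a function}
\end{center}

The inequality $\|z\|_F\le\|z\|_{E\odot M(E,F)}$ holds by the definition of the multiplier norm. If $|z|\le xy$ with $x,y\ge0$, then $z=(z/y)\,y$ and $|z/y|\le x$, where $0/0=0$. So to prove (\ref{fact}) it suffices to find, for each nonzero $z\in F$, functions $x,y\ge0$ with
$$
|z|\le xy\quad\text{and}\quad \|x\|_E\,\|y\|_{M(E,F)}\le C\|z\|_F .
$$

Given $z\neq0$, put
$$
A_k=\{|z|>2^k\},\qquad t_k=m(A_k),
$$
where $k$ runs over the set $K$ of integers for which $t_k>0$. For positive numbers $\xi_k$, to be chosen later, define
\begin{equation}\label{xy}
x=\sup_k\, \xi_k\,\chi_{A_k},\qquad y=\sum_k\frac{2^k}{\xi_k}\,\chi_{A_k}.
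\end{equation}
Empty sums and suprema are zero. For our choices of $\xi_k$, the norm estimates will show in particular that $x$ and $y$ are finite almost everywhere.

\vspace{3mm}
{\bf Lemma 1.} {\it We have $|z|\le xy$ almost everywhere. Moreover, for $t>0$ and any numbers $c_k\ge0$,
\begin{equation}\label{geom}
\sum_{k:\,t_k>t}2^k\le 2z^*(t),
\end{equation}
\begin{equation}\label{nested}
\Big(\sup_k c_k\chi_{A_k}\Big)^*(t)\le\sup_{k:\,t_k>t}c_k,\qquad
\Big(\sum_k c_k\chi_{A_k}\Big)^*(t)\le\sum_{k:\,t_k>t}c_k .
\end{equation}}

\begin{proof}
For $a\ge 0$, the sum of all the powers $2^k<a$, $k\in\mathbb Z$, lies between $a$ and $2a$. Hence $xy\ge\sum_k2^k\chi_{A_k}\ge|z|$. This also gives (\ref{geom}), because $t_k>t$ means $2^k<z^*(t)$. The sets $A_k$ are nested, so those with $t_k\le t$ have a union of measure at most $t$. Outside this union only the terms with $t_k>t$ contribute, which gives (\ref{nested}).
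\end{proof}

\begin{center}
\textbf{3. Factorization through Marcinkiewicz spaces}
\end{center}

{\bf Theorem 1.} {\it If $F$ is a symmetric space on $I$ with $\alpha_F>q_\phi$, then
$$
F=M_\phi^*\odot M(M_\phi^*,F)=M_\phi\odot M(M_\phi,F).
$$}

\begin{proof}
The series
$$
C_1=\sum_{j\ge0}m_\phi(2^{j+1})\,\|D_{2^{1-j}}\|_{F\to F}
$$
converges, since the $j$-th root of its $j$-th term tends to $2^{q_\phi-\alpha_F}<1$.

Let $0\ne z\in F$. Every $t_k$ is finite. Otherwise $F$ would contain $\chi_{(0,\infty)}$, which is fixed by all dilations, and we would have $\alpha_F=0$. Take
$$
\xi_k=1/\phi(t_k)
$$
in (\ref{xy}). By (\ref{nested}), $x^*\le1/\phi$, that is, $\|x\|_{M_\phi^*}\le1$. To estimate $y$, group the indices $k$ according to the condition $2^jt<t_k\le2^{j+1}t$. Then (\ref{nested}), (\ref{mphi}) and (\ref{geom}) give
$$
y^*(t)\le\sum_{k:\,t_k>t}2^k\phi(t_k)\le 2\phi(t)\sum_{j\ge0}m_\phi(2^{j+1})\,z^*(2^jt),\qquad t\in I.
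$$
If $\|u\|_{M_\phi^*}\le1$, it follows from (\ref{rearr}) that
$$
(uy)^*(t)\le\frac{y^*(t/2)}{\phi(t/2)}\le2\sum_{j\ge0}m_\phi(2^{j+1})\,D_{2^{1-j}}z^*(t).
$$
Thus $\|y\|_{M(M_\phi^*,F)}\le2C_1\|z\|_F$, which proves the first equality.

The second follows because $M_\phi=M_\phi^*$. Indeed, by (\ref{mphi}),
$$
u^*(t)\le u^{**}(t)=\int_0^1u^*(st)\,ds\le\frac{\|u\|_{M_\phi^*}}{\phi(t)}\int_0^1m_\phi(1/s)\,ds,
$$
and the last integral is finite since $q_\phi<\alpha_F\le1$.
\end{proof}

\begin{center}
\textbf{4. Factorization of Lorentz spaces}
\end{center}

{\bf Theorem 2.} {\it If $E$ is a symmetric space on $I$ with $\beta_E<p_\phi$, then
$$
\Lambda_{\phi,1}=\Lambda_\phi=E\odot M(E,\Lambda_\phi).
$$}

This time the coefficients $\xi_k$ come from the following lemma.

\vspace{3mm}
{\bf Lemma 2.} {\it Let $E$ be a symmetric space, let $(A_k)_{k\in K}$ be a countable family of sets of finite positive measure, and let $a_k>0$ satisfy $\sum_ka_k\le1$. Then there are $\xi_k>0$ such that
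$$
\Big\|\sup_k\xi_k\chi_{A_k}\Big\|_E\le2
\qquad\text{and}\qquad
\sum_ka_k\frac{\eta_k}{\xi_k}\le2\,\Big\|\sup_k\eta_k\chi_{A_k}\Big\|_E
$$
for all $\eta_k\ge0$ for which the last supremum belongs to $E$.}

\begin{proof}
Split $K$ into finite sets $K_0,K_1,\dots$ with $\sum_{k\in K_n}a_k\le4^{-n}$. For each nonempty $K_n$, let $(\xi_k)_{k\in K_n}$ maximize $\prod_{k\in K_n}\eta_k^{a_k}$ over the compact convex set
$$
Q_n=\Big\{\eta\in[0,\infty)^{K_n}:\ \Big\|\max_{k\in K_n}\eta_k\chi_{A_k}\Big\|_E\le2^{-n}\Big\}.
$$
The maximum is positive, so all $\xi_k$ are positive. Also $\|\sup_k\xi_k\chi_{A_k}\|_E\le\sum_n2^{-n}=2$.

For $\eta\in Q_n$, the function $s\mapsto\sum_{k\in K_n}a_k\ln(\xi_k+s(\eta_k-\xi_k))$ on $[0,1)$ is largest at $0$. Its derivative there is therefore non-positive, that is,
$$
\sum_{k\in K_n}a_k\frac{\eta_k}{\xi_k}\le\sum_{k\in K_n}a_k\le4^{-n}.
$$
Now let $\|\sup_{k\in K}\eta_k\chi_{A_k}\|_E\le1$. Then $(2^{-n}\eta_k)_{k\in K_n}\in Q_n$, so $\sum_{k\in K_n}a_k\eta_k/\xi_k\le2^{-n}$. Summation over $n$ and homogeneity finish the proof.
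\end{proof}

\begin{proof}[Proof of Theorem 2]
Since $2^{\beta_E-p_\phi}<1$, the root test gives
$$
C_2=\sum_{j\ge0}m_\phi(2^{-j})\,\|D_{2^{j+1}}\|_{E\to E}<\infty .
$$
As $p_\phi>0$, we have $m_\phi(s)\to0$ when $s\to0^+$. Hence $\phi(0^+)=0$ by (\ref{mphi}), and $\phi(\infty)=\infty$ if $I=(0,\infty)$.

Let $\|z\|_{\Lambda_\phi}=1/2$ and put $a_k=2^k\phi(t_k)$. Integrating (\ref{geom}) with respect to $d\phi$ gives $\sum_ka_k\le1$. In particular, every $t_k$ is finite. Take in (\ref{xy}) the numbers $\xi_k$ from Lemma 2, so that $\|x\|_E\le2$.

For $u\in E$ put
$$
v(t)=\sum_{j\ge0}m_\phi(2^{-j})\,u^*(2^{-j-1}t),\qquad t>0.
$$
This function is non-increasing, and on $I$ it satisfies $\|v\|_E\le C_2\|u\|_E$. In particular it is finite. Cutting $(0,t_k)$ at the points $2^{-j}t_k$ and using (\ref{mphi}), we get
$$
\|u\chi_{A_k}\|_{\Lambda_\phi}\le\int_0^{t_k}u^*\,d\phi
\le\sum_{j\ge0}u^*(2^{-j-1}t_k)\,\phi(2^{-j}t_k)\le\phi(t_k)\,v(t_k).
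$$
By (\ref{nested}), $(\sup_kv(t_k)\chi_{A_k})^*\le v$. So Lemma 2 with $\eta_k=v(t_k)$ yields
$$
\|uy\|_{\Lambda_\phi}\le\sum_k\frac{2^k}{\xi_k}\|u\chi_{A_k}\|_{\Lambda_\phi}
\le\sum_ka_k\frac{v(t_k)}{\xi_k}\le2\|v\|_E\le2C_2\|u\|_E .
$$
Thus $\|x\|_E\|y\|_{M(E,\Lambda_\phi)}\le4C_2=8C_2\|z\|_{\Lambda_\phi}$, and $\Lambda_\phi=E\odot M(E,\Lambda_\phi)$ by homogeneity.

It remains to compare the two Lorentz norms. Put $\psi(t)=\int_0^t\phi(s)\,ds/s$. Concavity and (\ref{mphi}) give $\phi\le\psi\le c\,\phi$, where $c=\int_0^1m_\phi(s)\,ds/s$ is finite because $p_\phi>0$. By Fubini's theorem,
$$
\|z\|_{\Lambda_\phi}=\int_0^\infty\phi(d_z(\lambda))\,d\lambda,\qquad
\|z\|_{\Lambda_{\phi,1}}=\int_0^\infty\psi(d_z(\lambda))\,d\lambda ,
$$
so $\Lambda_{\phi,1}=\Lambda_\phi$.
\end{proof}

{\bf Example 1.} Let $E$ be the closure of $L^\infty$ in the Orlicz space $\exp L$ on $(0,1)$, whose norm is equivalent to $\sup_t x^*(t)/\ln(e/t)$. Then $\|D_s\|_{E\to E}\le C(1+\ln s)$ for $s\ge1$, so $\alpha_E=\beta_E=0$. By Theorem 2, every $\Lambda_\phi$ with $p_\phi>0$ factorizes through $E$. Theorem A does not apply here, since $\alpha_E=0$ and $E$ lacks the Fatou property.

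\vspace{3mm}
{\bf Remark 1.} The strict inequalities in Theorems 1 and 2 cannot be replaced by weak ones. For $1<p<\infty$, $\phi(t)=t^{1/p}$ and $E=F=L^p$, all the indices equal $1/p$. Every set of positive measure supports a function in $L^{p,\infty}\setminus L^p$ and a function in $L^p\setminus L^{p,1}$. Hence $M(L^{p,\infty},L^p)=M(L^p,L^{p,1})=\{0\}$, and both factorizations fail.

\end{document}
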